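\documentclass[11pt]{amsart}

\usepackage{mathtools, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\SQ}{\mathbb{S}\mathrm{q}}
\newcommand{\LLP}{\mathbb{L}\mathrm{LP}}
\newcommand{\RLP}{\mathbb{R}\mathrm{LP}}
\newcommand{\LENS}{\mathbb{L}\mathrm{ens}}
\newcommand{\COREF}{\mathbb{C}\mathrm{oref}}
\newcommand{\TWCOREF}{\mathbb{T}\mathrm{wCoref}}
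\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\three}{\mathbf{3}}
\newcommand{\bang}{{!}}
\DeclareMathOperator{\cod}{cod}

\title{Marked fillers for twisted coreflections and delta lenses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clarke proved that twisted coreflections and delta lenses form an algebraic weak factorisation system on the category of small categories, and that a small double category cofibrantly generates it.
We give a short proof of this theorem from the definitions.
Each of the two kinds of functor singles out a class of morphisms, and every lifting problem has exactly one solution carrying the first class into the second.
This uniqueness replaces the diagram chases of the original argument.
The proof needs no pushouts, comprehensive factorisations, pseudo double categories, monads or comonads.
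\end{abstract}

\maketitle

\section*{Introduction}

A delta lens is a functor with a functorial choice of lifts, which need not be opcartesian.
The notion is due to Diskin, Xiong, and Czarnecki \cite{DXC11}, and Johnson and Rosebrugh \cite{JR13} related it to split opfibrations.
Like split opfibrations, delta lenses form the right class of an algebraic weak factorisation system (\textsc{awfs}) in the sense of \cite{GT06,Gar09}; this was shown by Clarke \cite{Cla23}.

The main theorem of Clarke's subsequent paper \cite[Section~4]{Cla24} describes this \textsc{awfs} completely, using the double-categorical axioms of Bourke \cite{Bou23}.
Its left class consists of certain split coreflections, called \emph{twisted}, and it is cofibrantly generated by a small double category.
Our purpose is to give a simpler proof of that result, which appears below as Theorem~\ref{thm:main}.

\subsection*{Marked fillers}
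Consider a commutative square of functors in which $f \dashv q$ is a twisted coreflection and $g$ is a delta lens.
\[
\begin{tikzcd}
A \arrow[r, "h"] \arrow[d, "f"'] & C \arrow[d, "g"] \\
B \arrow[r, "k"'] \arrow[ru, dashed, "j" description] & D
\end{tikzcd}
\]
Call a morphism of $B$ \emph{inert} if $q$ sends it to an identity.
The square may have many diagonal fillers, but \emph{exactly one of them sends inert morphisms to chosen lifts} (Proposition~\ref{prop:filler}).
We call it the \emph{marked} filler.

One may therefore argue much as for an orthogonal factorisation system.
To prove an equation between lifts, it is enough to see that both sides are marked.
Moreover, every functor factors through a category whose inert morphisms are exactly its chosen lifts, so that both universal properties of the factorisation are instances of the same uniqueness statement.

\subsection*{Comparison with the original proof}
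In \cite{Cla24}, twisted coreflections are first shown to compose, and are then represented as pushout squares, while delta lenses are represented as triangles of functors by means of tabulators.
This gives two equivalences with pseudo double categories.
Lifts are built from the pushouts and the comprehensive factorisation system \cite{SW73}, and their compatibilities are left to a diagram chase.
The axiom of lifting is obtained by passing through the coalgebras and algebras of the factorisation, and cofibrant generation is a separate theorem.
We know of no other proof.

Here the representations, the equivalences, and the (co)algebras are all absent.
Closure of twisted coreflections under composition comes out as a corollary (Corollary~\ref{cor:compose}).
A single argument gives both cofibrant generation and one half of the axiom of lifting (Proposition~\ref{prop:right}).
Two short case analyses remain, one for the functoriality of the marked filler and one for associativity in the factorising category, and both are written out.
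No result of \cite{Cla23} or \cite{Cla24} is assumed.

\subsection*{Sources of the ideas}
Several ingredients are Clarke's.
The description of a delta lens by its subcategory of chosen lifts comes from \cite{Cla20}; see also \cite[Section~2]{Cla26}.
The formula for the filler is displayed in the introduction of \cite{Cla24}, although it is not used in the proof there.
The category $Ef$ of Construction~\ref{con:E} is that of \cite{Cla23,Cla24}, presented without the pushout.
The three cells that yield the delta lens axioms in Proposition~\ref{prop:right} are those of \cite[Section~2]{Cla24}, which follows Bourke and Garner \cite[Proposition~19]{BG16}.
In Proposition~\ref{prop:left}, as in \cite{Cla24} and \cite[Example~4(ii)]{Bou23}, we recover a coreflection from a single lift and obtain its last triangle identity from vertical compatibility.

Marking morphisms in order to control lifts is familiar from marked simplicial sets \cite[Section~3.1]{Lur09}, and Clementino and L\'opez Franco \cite{CLF16} study \textsc{awfs}s whose fillers are singled out by a two-dimensional universal property.
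Our contribution is to isolate the uniqueness of marked fillers, which is implicit in Clarke's construction, and to derive the whole theorem from it.

\subsection*{Outline}
Section~\ref{sec:awfs} states the axioms to be verified.
Section~\ref{sec:classes} defines delta lenses and twisted coreflections, together with their distinguished morphisms.
Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:future} raises a question that it leaves open.

\subsection*{Notation}
We write $\Cat$ for the category of small categories, and follow the size conventions of \cite{BG16}.
A \emph{square} $(h,k) \colon f \to g$ is a pair of functors with $gh = kf$, and a \emph{filler} for it is a functor $j$ with $jf = h$ and $gj = k$.
The ordinals $\one$, $\two$, $\three$ are regarded as categories, and $\bang$ denotes any functor into $\one$.
For a morphism $w$, the expression $w \neq 1$ means that $w$ is not an identity.

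\section{Lifting operations and algebraic weak factorisation systems}
\label{sec:awfs}

This section collects definitions from \cite[Section~6]{BG16} and \cite[Section~2]{Bou23}, specialised to $\Cat$.
All double categories and double functors are strict.

\subsection{Lifting operations}
Let $\SQ(\Cat)$ be the double category of commutative squares of functors.
In a double category over $\SQ(\Cat)$, we use the same letter for a vertical morphism and its underlying functor.
Such a double category is \emph{concrete} if its objects and horizontal morphisms are those of $\Cat$ and each cell is determined by its boundary.
Being a cell is then a property of a square.
A double functor over $\SQ(\Cat)$ between concrete double categories is invertible when it is bijective on vertical morphisms and reflects this property.

Let $\LL$ and $\RR$ be double categories over $\SQ(\Cat)$.
An \emph{$(\LL,\RR)$-lifting operation} $\varphi$ selects a filler $\varphi_{f,g}(h,k)$ for every square $(h,k) \colon f \to g$ from a vertical morphism of $\LL$ to one of $\RR$, subject to four equations:
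\begin{align}
\varphi_{f,g}(h,k) \circ t &= \varphi_{f',g}(hs,kt), \tag{HL}\label{HL}\\
s \circ \varphi_{f,g}(h,k) &= \varphi_{f,g'}(sh,tk), \tag{HR}\label{HR}\\
\varphi_{f'f,g}(h,k) &= \varphi_{f',g}\bigl(\varphi_{f,g}(h,kf'),\, k\bigr), \tag{VL}\label{VL}\\
\varphi_{f,g'g}(h,k) &= \varphi_{f,g}\bigl(h,\, \varphi_{f,g'}(gh,k)\bigr). \tag{VR}\label{VR}
\end{align}
Here $(s,t)$ is any cell $f' \to f$ of $\LL$ in \eqref{HL} and any cell $g \to g'$ of $\RR$ in \eqref{HR}, while $f'f$ and $g'g$ are vertical composites.

The concrete double category $\LLP(\RR)$ has as vertical morphisms the pairs $(f,\lambda)$, where $f$ is a functor and $\lambda$ is a family of fillers $\lambda_g(h,k)$, for $g$ in $\RR$, satisfying \eqref{HR} and \eqref{VR}.
Its cells are the squares for which \eqref{HL} holds, and its vertical composition is defined by \eqref{VL}.
Dually, a vertical morphism of $\RLP(\LL)$ is a pair $(g,\rho)$ whose fillers $\rho_f(h,k)$ satisfy \eqref{HL} and \eqref{VL}; cells and composites are given by \eqref{HR} and \eqref{VR}.
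A lifting operation thus induces double functors $\LL \to \LLP(\RR)$ and $\RR \to \RLP(\LL)$.

\subsection{Algebraic weak factorisation systems}
An \textsc{awfs} on $\Cat$ consists of concrete double categories $\LL$ and $\RR$ and an $(\LL,\RR)$-lifting operation satisfying two axioms.
\begin{itemize}[leftmargin=*]
\item \emph{Axiom of lifting.} Both $\LL \to \LLP(\RR)$ and $\RR \to \RLP(\LL)$ are invertible.
\item \emph{Axiom of factorisation.} Every functor $f$ is a composite $Rf \circ Lf$, with $Lf$ vertical in $\LL$ and $Rf$ vertical in $\RR$, such that:
\begin{enumerate}[(F1)]
\item for $g$ in $\RR$ and a square $(h,k) \colon f \to g$, there is a unique cell $(j,k) \colon Rf \to g$ with $j \circ Lf = h$;
\item for $f'$ in $\LL$ and a square $(h,k) \colon f' \to f$, there is a unique cell $(h,j) \colon f' \to Lf$ with $Rf \circ j = k$.
\end{enumerate}
\end{itemize}
It is \emph{cofibrantly generated} by a double category $\JJ$ over $\SQ(\Cat)$ if $\RR \cong \RLP(\JJ)$ over $\SQ(\Cat)$.
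This is the definition of \textsc{awfs} used in \cite{Cla24}.
Its equivalence with the definition by a comonad and a monad is the main result of \cite{Bou23}, and will not be needed.

\section{Delta lenses and twisted coreflections}
\label{sec:classes}

We now attach a wide subcategory to each delta lens and to each split coreflection, and record their elementary properties.

\subsection{Delta lenses and chosen morphisms}

\begin{definition}
A \emph{delta lens} $(g,\psi) \colon C \to D$ is a functor $g$ with a morphism $\psi(c,u) \colon c \to c'$ of $C$ for every object $c$ and every $u \colon gc \to d$, such that
\begin{enumerate}[(DL1)]
\item $g\psi(c,u) = u$;
\item $\psi(c,1) = 1$;
\item $\psi(c,v \circ u) = \psi(c',v) \circ \psi(c,u)$.
\end{enumerate}
A morphism $w \colon c \to c'$ of $C$ is \emph{chosen} if $w = \psi(c,gw)$.
\end{definition}

Delta lenses are the vertical morphisms of a concrete double category $\LENS$.
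The composite of $(g,\psi)$ followed by $(g',\psi')$ has lifts $\psi(c,\psi'(gc,u))$, and a square $(s,t) \colon g \to g'$ is a cell if $s\psi(c,u) = \psi'(sc,tu)$ for all $c$ and $u$.

\begin{lemma}
\label{lem:chosen}
\leavevmode
\begin{enumerate}[(i)]
\item Delta lens structures on $g \colon C \to D$ correspond, via their chosen morphisms, to wide subcategories of $C$ containing exactly one morphism with domain $c$ over each $u \colon gc \to d$.
\item A square $(s,t)$ between delta lenses is a cell if and only if $s$ preserves chosen morphisms.
\item If $w$ is chosen for $g$, and $gw$ is chosen for $g'$, then $w$ is chosen for $g'g$.
\item The functor $\bang \colon C \to \one$ has a unique delta lens structure. Its chosen morphisms are the identities.
\end{enumerate}
\end{lemma}
\begin{proof}
By (DL1), $\psi(c,u)$ is the only chosen morphism with domain $c$ over $u$, which gives (ii).
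Axioms (DL2) and (DL3) then say that identities are chosen and that chosen morphisms compose, which gives (i) and (iv).
For (iii), we have $w = \psi(c,gw) = \psi(c,\psi'(gc,g'gw))$.
\end{proof}

\subsection{Twisted coreflections and inert morphisms}

\begin{definition}
A \emph{split coreflection} $(f \dashv q,\varepsilon) \colon A \to B$ consists of functors $f \colon A \to B$ and $q \colon B \to A$ and a natural transformation $\varepsilon \colon fq \Rightarrow 1$, with $qf = 1$, $\varepsilon f = 1$, and $q\varepsilon = 1$.
A morphism $u$ of $B$ is \emph{inert} if $qu$ is an identity.
The split coreflection is \emph{twisted} if, for every non-inert $u \colon x \to y$, there is exactly one $\bar{u} \colon x \to fqx$ with
\[
\bar{u} \circ \varepsilon_x = 1
\qquad \text{and} \qquad
u = \varepsilon_y \circ fqu \circ \bar{u}.
\]
\end{definition}

Split coreflections compose as adjunctions, and form a concrete double category $\COREF$ in which a square $(s,t) \colon f \to f'$ is a cell if $sq = q't$ and $t\varepsilon = \varepsilon' t$.
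Cells between twisted coreflections are understood in this sense.
Inert morphisms form a wide subcategory of $B$ containing every $\varepsilon_x$.

\begin{lemma}
\label{lem:inert}
The following hold for split coreflections.
\begin{enumerate}[(i)]
\item The only inert morphism $fqx \to x$ is $\varepsilon_x$. In particular, $f$ and $q$ determine $\varepsilon$.
\item A square $(s,t) \colon f \to f'$ is a cell if and only if $sq = q't$.
\item A morphism $r \colon x \to fqx$ is inert if and only if $r \circ \varepsilon_x = 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $u \colon fqx \to x$ is inert, then $u = u \circ \varepsilon_{fqx} = \varepsilon_x \circ fqu = \varepsilon_x$.

(ii) If $sq = q't$, then $t\varepsilon_x$ is an inert morphism $f'q'tx \to tx$, so it equals $\varepsilon'_{tx}$.

(iii) If $r$ is inert, then $r \circ \varepsilon_x$ is an inert endomorphism of $fqx$, so it equals $\varepsilon_{fqx} = 1$. For the converse, apply $q$.
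\end{proof}

Thus twistedness says that each non-inert $u \colon x \to y$ equals $\varepsilon_y \circ fqu \circ r$ for exactly one \emph{inert} morphism $r$, namely $\bar{u}$.

\section{The AWFS of marked fillers}
\label{sec:proof}

In this section, we construct the marked fillers and verify the axioms of Section~\ref{sec:awfs}.
We do not assume that twisted coreflections compose; this is proved, together with \eqref{VL}, in Corollary~\ref{cor:compose}.

\subsection{The lifting operation}

A filler for a square from a twisted coreflection to a delta lens is \emph{marked} if it sends inert morphisms to chosen morphisms.

\begin{proposition}
\label{prop:filler}
Let $(f \dashv q,\varepsilon) \colon A \to B$ be a twisted coreflection and $(g,\psi) \colon C \to D$ a delta lens.
Every square $(h,k) \colon f \to g$ has exactly one marked filler $j = \Phi_{f,g}(h,k)$.
On an object $x$ and a morphism $u \colon x \to y$, it is given by
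\begin{equation}
\label{eq:filler}
jx = \cod \psi(hqx,k\varepsilon_x),
\qquad
ju =
\begin{cases}
\psi(jx,ku) & \text{if $u$ is inert,} \\
j\varepsilon_y \circ hqu \circ j\bar{u} & \text{otherwise.}
\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
A marked filler sends $\varepsilon_x$ to the chosen morphism with domain $jfqx = hqx$ over $k\varepsilon_x$, and an inert $u$ to the chosen morphism with domain $jx$ over $ku$.
It therefore satisfies \eqref{eq:filler}, which proves uniqueness since $\varepsilon_y$ and $\bar{u}$ are inert.

For existence, define $j$ by \eqref{eq:filler}.
On objects, $gj = k$ by (DL1) and $jf = h$ by (DL2).
If $u \colon x \to y$ is inert, then $u \circ \varepsilon_x = \varepsilon_y$, so (DL3) shows that $ju$ has codomain $jy$.
By (DL2) and (DL3), $j$ is a functor on the subcategory of inert morphisms.
Two equations follow:
\begin{align}
j(\varepsilon_y \circ fw \circ r) &= j\varepsilon_y \circ hw \circ jr
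&& \text{for $w \colon qx \to qy$, inert $r \colon x \to fqx$;} \label{eq:a}\\
jv \circ j\varepsilon_y &= j\varepsilon_z \circ hqv
&& \text{for every $v \colon y \to z$.} \label{eq:b}
\end{align}
Indeed, \eqref{eq:a} is the definition of $j$ when $w \neq 1$, by the uniqueness in twistedness, and involves only inert morphisms when $w = 1$.
Equation \eqref{eq:b} comes from $v \circ \varepsilon_y = \varepsilon_z$ when $v$ is inert, and from $\bar{v} \circ \varepsilon_y = 1$ otherwise.

Now take $u \colon x \to y$ and $v \colon y \to z$, not both inert.
If $u$ is not inert, then $v \circ u = \varepsilon_z \circ f(qv \circ qu) \circ \bar{u}$ by naturality, so \eqref{eq:a} and \eqref{eq:b} give
\[
j(v \circ u) = j\varepsilon_z \circ hqv \circ hqu \circ j\bar{u}
= jv \circ j\varepsilon_y \circ hqu \circ j\bar{u} = jv \circ ju.
\]
If $u$ is inert, then $v \circ u = \varepsilon_z \circ fqv \circ (\bar{v} \circ u)$, and \eqref{eq:a} gives $j(v \circ u) = jv \circ ju$.
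Hence $j$ is a functor.
Taking $x$ and $y$ in the image of $f$ and $r = 1$ in \eqref{eq:a} shows that $jf = h$.
Finally, $gj$ and $k$ agree on inert morphisms and on the image of $f$, and these generate $B$.
\end{proof}

When $g$ is the delta lens $\bang \colon C \to \one$, the functor $hq$ is a marked filler.
Therefore
\begin{equation}
\label{eq:q}
\Phi_{f,\bang}(h,\bang) = hq.
\end{equation}

\begin{lemma}
\label{lem:cells}
A square $(s,t) \colon f \to f'$ between twisted coreflections is a cell if and only if $t$ preserves inert morphisms.
\end{lemma}
\begin{proof}
The functor $q't$ is a filler for $(s,\bang) \colon f \to \bang$, and it is marked exactly when $t$ preserves inert morphisms.
By \eqref{eq:q}, it is marked exactly when it equals $sq$.
Now apply Lemma~\ref{lem:inert}(ii).
\end{proof}

\begin{proposition}
\label{prop:compatible}
The marked fillers satisfy \eqref{HL}, \eqref{HR}, and \eqref{VR}.
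\end{proposition}
\begin{proof}
The two sides of each equation fill the same square, and both are marked.
This follows from Lemma~\ref{lem:cells} for \eqref{HL}, from Lemma~\ref{lem:chosen}(ii) for \eqref{HR}, and from Lemma~\ref{lem:chosen}(iii) for \eqref{VR}.
\end{proof}

\subsection{The axiom of factorisation}

We factorise a functor through its comma category, with a label attached to certain morphisms to record the value of $\bar{u}$.

\begin{construction}
\label{con:E}
Let $f \colon A \to B$ be a functor.
The comma category $f/B$ has objects $(a,\, e \colon fa \to b)$, and morphisms $(w,v) \colon (a,e) \to (a',e')$ with $v \circ e = e' \circ fw$.
A \emph{label} for $(w,v)$ is a morphism $r \colon b \to fa$ such that
\[
r \circ e = 1 \qquad \text{and} \qquad v = e' \circ fw \circ r.
\]
The category $Ef$ has the objects of $f/B$.
Its morphisms are the morphisms of $f/B$ of the form $(1,v)$, and the triples $(w,v,r)$ in which $w \neq 1$ and $r$ is a label for $(w,v)$.

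Let $m_n \colon (a_n,e_n) \to (a_{n+1},e_{n+1})$ be morphisms with components $w_n$, $v_n$ and, if $w_n \neq 1$, $r_n$.
The composite $m_2m_1$ is formed in $f/B$, and when $w_2w_1 \neq 1$ it is given the label
\[
r_1 \quad \text{if } w_1 \neq 1,
\qquad \qquad
r_2v_1 \quad \text{if } w_1 = 1.
\]
These are labels.
Indeed, whenever $w_1 \neq 1$ we have
\begin{equation}
\label{eq:label}
v_2v_1 = v_2 \circ e_2 \circ fw_1 \circ r_1 = e_3 \circ f(w_2w_1) \circ r_1,
\end{equation}
and in the second case $r_2v_1e_1 = r_2e_2 = 1$ and $v_2v_1 = e_3 \circ fw_2 \circ r_2v_1$.

The morphisms $(1,1)$ are identities.
For associativity, we need only compare the labels of $(m_3m_2)m_1$ and $m_3(m_2m_1)$ when $w_3w_2w_1 \neq 1$.
If $w_1 = 1$, both are $r_2v_1$ when $w_2 \neq 1$, and both are $r_3v_2v_1$ when $w_2 = 1$.
If $w_1 \neq 1$, the first is $r_1$, and so is the second unless $w_2w_1 = 1$.
In that case the second is $r_3v_2v_1$, which equals $r_3e_3r_1 = r_1$ by \eqref{eq:label}.

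The components $w$ and $v$ define functors $Sf \colon Ef \to A$ and $Rf \colon Ef \to B$.
A morphism of $f/B$ with domain $(a,1)$ has exactly one label, the identity, so $Ef \to f/B$ is bijective on morphisms with domain $(a,1)$.
Hence $a \mapsto (a,1)$ and $w \mapsto (w,fw)$ define a functor $Lf \colon A \to Ef$, and the morphisms $\zeta_{(a,e)} = (1,e) \colon (a,1) \to (a,e)$ form a natural transformation $Lf \circ Sf \Rightarrow 1$.
Clearly $Rf \circ Lf = f$, and $(Lf \dashv Sf,\zeta)$ is a split coreflection.
\end{construction}

\begin{proposition}
\label{prop:factor}
The split coreflection $Lf$ is twisted, and its inert morphisms are the chosen morphisms of a delta lens structure on $Rf$.
With these structures, \textup{(F1)} and \textup{(F2)} hold.
\end{proposition}
\begin{proof}
The inert morphisms of $Ef$ are those of the form $(1,v)$.
For $w \colon a \to a'$ with $w \neq 1$ and an inert $(1,r) \colon (a,e) \to (a,1)$, the composition rule gives
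\begin{equation}
\label{eq:normal}
\zeta_{(a',e')} \circ Lf(w) \circ (1,r) = (w,\; e' \circ fw \circ r,\; r).
\end{equation}
Every non-inert morphism has this form for exactly one $r$, its label, so $Lf$ is twisted.
There is exactly one inert morphism with domain $(a,\, e \colon fa \to b)$ over each $v \colon b \to b'$, namely $(1,v) \colon (a,e) \to (a,ve)$.
Lemma~\ref{lem:chosen}(i) now provides the delta lens structure.

Inert and chosen morphisms coincide in $Ef$.
So, by Lemma~\ref{lem:chosen}(ii), the functors $j$ in (F1) are exactly the marked fillers for $(h,\, k \circ Rf) \colon Lf \to g$.
By Lemma~\ref{lem:cells}, those in (F2) are exactly the marked fillers for $(Lf \circ h,\, k) \colon f' \to Rf$.
In each case there is exactly one, by Proposition~\ref{prop:filler}.
\end{proof}

\subsection{The axiom of lifting}

By Proposition~\ref{prop:compatible}, each twisted coreflection $f$ gives a vertical morphism $(f,\Phi_{f,-})$ of $\LLP(\LENS)$, and each cell gives a cell.

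\begin{proposition}
\label{prop:left}
The assignment $f \mapsto (f,\Phi_{f,-})$ is a bijection from twisted coreflections to vertical morphisms of $\LLP(\LENS)$, and it reflects cells.
\end{proposition}
\begin{proof}
By \eqref{eq:q} we have $q = \Phi_{f,\bang}(1,\bang)$, so the assignment is injective by Lemma~\ref{lem:inert}(i).
If a square $(s,t) \colon f \to f'$ is a cell of $\LLP(\LENS)$, then $q't = \Phi_{f',\bang}(1,\bang) \circ t = \Phi_{f,\bang}(s,\bang) = sq$, so it is a cell of twisted coreflections by Lemma~\ref{lem:inert}(ii).

For surjectivity, let $(f,\lambda) \colon A \to B$ be vertical in $\LLP(\LENS)$, and put
\[
\beta = \lambda_{Rf}(Lf,1_B) \colon B \to Ef,
\qquad \qquad
q = Sf \circ \beta.
\]
Since $Rf \circ \beta = 1$, we may write $\beta x = (qx,\, \varepsilon_x \colon fqx \to x)$, and $\beta u$ lies over the morphism $(qu,u)$ of $f/B$.
Thus $\varepsilon \colon fq \Rightarrow 1$ is natural.
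From $\beta f = Lf$ we get $qf = 1$ and $\varepsilon f = 1$.
Given a delta lens $(g,\psi)$ and a square $(h,k) \colon f \to g$, apply \eqref{HR} to the cell $Rf \to g$ supplied by (F1) to obtain
\begin{equation}
\label{eq:lambda}
\lambda_g(h,k) = \Phi_{Lf,g}(h,\, k \circ Rf) \circ \beta.
\end{equation}
By \eqref{eq:filler} and \eqref{eq:q}, it follows that
\[
\lambda_g(h,k)(x) = \cod \psi(hqx,k\varepsilon_x)
\qquad \text{and} \qquad
\lambda_{\bang}(h,\bang) = hq.
\]

Next, factorise $1_A$ as $R1_A \circ L1_A$.
The composite of the delta lenses $R1_A$ and $\bang \colon A \to \one$ is the unique delta lens $E1_A \to \one$, so \eqref{VR} gives
\[
L1_A \circ q
= \lambda_{\bang}(L1_A,\bang)
= \lambda_{R1_A}\bigl(L1_A,\, \lambda_{\bang}(1_A,\bang)\bigr)
= \lambda_{R1_A}(L1_A,q).
\]
At an object $x$, this reads $(qx,1) = (qx,q\varepsilon_x)$.
Hence $q\varepsilon = 1$, and $(f \dashv q,\varepsilon)$ is a split coreflection.
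By the definition of $q$, the functor $\beta$ sends each inert $r$ to $(1,r)$.

Let $u \colon x \to y$ be non-inert.
The label of $\beta u$ satisfies the two equations required of $\bar{u}$.
Conversely, if $u = \varepsilon_y \circ fqu \circ r$ with $r$ inert, then $\beta u = (1,\varepsilon_y) \circ Lf(qu) \circ (1,r)$, and so $r$ is the label of $\beta u$ by \eqref{eq:normal}.
The split coreflection is therefore twisted.
Finally, as $\beta$ preserves inert morphisms, \eqref{eq:lambda} shows that every $\lambda_g(h,k)$ is marked.
Thus $\lambda = \Phi_{f,-}$.
\end{proof}

\begin{corollary}
\label{cor:compose}
Twisted coreflections form a sub-double category $\TWCOREF$ of $\COREF$.
The marked fillers form a $(\TWCOREF,\LENS)$-lifting operation, and the induced double functor $\TWCOREF \to \LLP(\LENS)$ is invertible.
\end{corollary}
\begin{proof}
Identity coreflections are twisted, with $\bar{u} = 1$.
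Let $f \dashv q$ and $f' \dashv q'$ be composable twisted coreflections.
By Proposition~\ref{prop:left}, their composite in $\LLP(\LENS)$ comes from a twisted coreflection with left adjoint $f'f$.
By \eqref{eq:q}, its right adjoint is $\Phi_{f',\bang}(\Phi_{f,\bang}(1,\bang),\bang) = qq'$, so by Lemma~\ref{lem:inert}(i) it is their composite in $\COREF$.
This proves closure under composition, and also \eqref{VL}, which is the definition of composition in $\LLP(\LENS)$.
The remaining claims are Propositions~\ref{prop:compatible} and~\ref{prop:left}.
\end{proof}

For the other half of the axiom, let $i \colon \one \to \two$ and $i' \colon \two \to \three$ be the inclusions of initial segments.
Each is a twisted coreflection: the right adjoint sends the new object to its predecessor, and every non-inert $u$ has domain $0$, with $\bar{u} = 1_0$.
We identify a functor out of $\one$, $\two$, or $\three$ with an object, a morphism, or a composable pair $[u,v]$, where $u$ comes first.
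All morphisms are inert for $i$ and for $i'i$.
So, by Lemma~\ref{lem:cells}, an inert morphism starting in the image of a twisted coreflection $f$ gives a cell $i \to f$, and a composable pair of inert morphisms starting there gives a cell $i'i \to f$.

\begin{proposition}
\label{prop:right}
Let $\KK$ be the full sub-double category of $\TWCOREF$ on any class of categories containing $\one$, $\two$, and $\three$.
Then the double functor $\LENS \to \RLP(\KK)$ induced by $\Phi$ is invertible.
\end{proposition}
\begin{proof}
For a delta lens $(g,\psi)$, we have $\Phi_{i,g}(c,u) = \psi(c,u)$.
The double functor is therefore injective on vertical morphisms and reflects cells.

Let $(g,\rho)$ be vertical in $\RLP(\KK)$, and define $\psi(c,u) = \rho_i(c,u)$.
This is a filler, so (DL1) holds, and \eqref{HL} for the cell $i \to 1_{\one}$ gives (DL2).
Take $u \colon gc \to d$ and $v \colon d \to d'$, and let $c' = \cod\psi(c,u)$.
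Then
\begin{equation}
\label{eq:pair}
\rho_{i'i}(c,[u,v]) = \rho_{i'}\bigl(\psi(c,u),[u,v]\bigr) = \bigl[\psi(c,u),\, \psi(c',v)\bigr],
\end{equation}
first by \eqref{VL}, and then by \eqref{HL} for the cell $i \to i'$ given by the morphism $1 \to 2$ of $\three$.
By \eqref{HL} for the cell $i \to i'i$ given by $0 \to 2$, the composite of this pair is $\psi(c,v \circ u)$.
This is (DL3), so $(g,\psi)$ is a delta lens.

It remains to see that $j = \rho_f(h,k)$ is marked for every $(f \dashv q,\varepsilon)$ in $\KK$.
If $u \colon x \to y$ is inert, the pair $[\varepsilon_x,u]$ gives a cell $i'i \to f$.
By \eqref{HL}, we have $[j\varepsilon_x,ju] = \rho_{i'i}(hqx,[k\varepsilon_x,ku])$, so $ju$ is chosen by \eqref{eq:pair}.
Thus $\rho = \Phi_{-,g}$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Clarke]
\label{thm:main}
The cospan $\TWCOREF \to \SQ(\Cat) \leftarrow \LENS$, with the lifts constructed in \cite[Section~4]{Cla24}, is an \textsc{awfs} on $\Cat$, cofibrantly generated by a small double category.
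These lifts are the marked fillers.
\end{theorem}
\begin{proof}
The marked fillers form a lifting operation by Corollary~\ref{cor:compose}.
The axiom of factorisation is Proposition~\ref{prop:factor}.
The axiom of lifting is Corollary~\ref{cor:compose} together with Proposition~\ref{prop:right} for $\KK = \TWCOREF$.
The full sub-double category $\JJ$ of $\TWCOREF$ on $\one$, $\two$, $\three$ is finite, and Proposition~\ref{prop:right} for $\KK = \JJ$ gives $\LENS \cong \RLP(\JJ)$.

To compare the lifts, let $X \subseteq B$ be the subcategory of inert morphisms, which is the sum of the fibres of $q$, and let $Y \subseteq C$ be the subcategory of chosen morphisms.
The filler $j \colon B \to C$ of \cite{Cla24} is defined to restrict to $h$ on $A$ and to a composite $X \to Y \hookrightarrow C$ on $X$.
It is therefore marked, and equals $\Phi_{f,g}(h,k)$ by Proposition~\ref{prop:filler}.
\end{proof}

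\begin{remark}
The argument also covers the generating double category of \cite{Cla24}.
Its non-identity vertical morphisms are $i$, $i'$, and $i'i$, and its cells are generated by the three used to derive (DL2) and (DL3).
Only the last paragraph of the proof of Proposition~\ref{prop:right} changes: the fillers $\rho_i$ are marked by definition, the fillers $\rho_{i'}$ by the cell $i \to i'$, and the fillers $\rho_{i'i}$ by \eqref{eq:pair}.
\end{remark}

\section{A direction for future work}
\label{sec:future}

The construction in \cite{Cla23} produces an \textsc{awfs} on any category with pushouts, an orthogonal factorisation system, and an idempotent comonad preserving pushouts.
Our argument, like the definition of a twisted coreflection, distinguishes identity morphisms from the others, and so is specific to $\Cat$.
The notion of a marked filler, however, asks only that one wide subcategory be carried into another.
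We do not know whether it leads to an equally explicit description of the left class for internal categories.

\end{document}
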